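# A no-lose theorem for general leptoquark explanations of the $b\to s\mu^+\mu^-$ anomalies at a staged muon collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muon collider projections for the $b\to s\mu^+\mu^-$ anomalies assume a single leptoquark multiplet or a contact interaction. With several leptoquarks, the collider signal can cancel while $C_9$ stays fixed. I prove a tree-level lower bound on the dijet signal that holds for any number of scalar and vector leptoquarks, with arbitrary complex couplings and arbitrary additional contact interactions. It uses only unpolarised, flavour-tagged rates at two energies. If all leptoquarks are heavier than 10 TeV and a 10 TeV run finds Standard Model rates, then $\mu^+\mu^-\to b+$light jet at 3 TeV must have at least 41% of its contact-limit rate for $C_9=-0.92$. A 14 TeV run gives a similar guarantee down to the pair-production threshold of 7 TeV. With statistical errors only, the first class is excluded at 95% confidence by 0.60 ab$^{-1}$ at 3 TeV for $C_9=-C_{10}=-0.98$, and by 4.9 ab$^{-1}$ for $C_9=-0.92$, $C_{10}=0$. A second bound covers any mixture of $S_3$ and $R_2$ leptoquarks above 1.7 TeV with the 3 TeV run alone.

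## I. Introduction

Rare $B$ decays still disagree with Standard Model (SM) predictions, although the lepton universality ratios no longer do. The full Run 1 and 2 angular analysis of $B^0\to K^{*0}\mu^+\mu^-$ by LHCb prefers a shift $\mathrm{Re}\,C_9=-0.92\pm0.23$, as reviewed in [1]. Hadronic effects can mimic this shift, so an independent test at high energy is needed.

The new physics contribution is described by

$$
\mathcal L_{\rm eff}=\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha}{4\pi}\,(\bar s\gamma_\nu P_Lb)\left[C_9\,\bar\mu\gamma^\nu\mu+C_{10}\,\bar\mu\gamma^\nu\gamma_5\mu\right]+{\rm h.c.}
\tag{1.1}
$$

I take the modulus of the prefactor to be $N=8.1\times10^{-4}\ {\rm TeV}^{-2}$ and define

$$
\mathcal C=\sqrt{|C_9|^2+|C_{10}|^2}.
$$

There are two benchmarks. The first, $C_9=-C_{10}=-0.98$ ($\mathcal C=1.386$), allows comparison with [2]. The second, $C_9=-0.92$ and $C_{10}=0$, is closer to present data.

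Desai and Sengupta [2] concluded that the dijet rate at a 3 TeV muon collider covers the $S_3$, $R_2$ and $U_1$ explanations. They took one multiplet at a time, with equal couplings to $s$ and $b$ quarks. Other studies use angular distributions, flavour tags, direct production and muon parton distributions, again for one multiplet [3–5]. The analyses in [6,7] treat contact interactions, and [7] includes electroweak resummation.

These results do not cover a general leptoquark sector, and present data call for more than one multiplet. Each of the three models gives $C_9=\pm C_{10}$, so a shift in $C_9$ alone needs at least two. Section III B shows that several states can almost remove the flavour-changing signal at a given energy.

This paper proves coverage for the general sector. The term "no-lose theorem" is borrowed from the corresponding programme for $(g-2)_\mu$ [8]. The argument builds on three known ideas:

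- Positivity bounds flavour-violating by flavour-conserving coefficients at dimension eight [9]. At dimension six this fails when scalars and vectors cancel [10,11].
- Dimension-eight semileptonic operators are sign-definite, so heavy states cannot cancel in them [12].
- Runs at different energies separate dimension-six from dimension-eight effects [13].

To my knowledge, the inequality (3.3) is new. It relates $C_9$ and $C_{10}$ to four measurable rates, is exact in $s/M^2$, and assumes no bound on the size or number of couplings.

Section II gives the amplitudes and Section III derives the limits. Section IV converts them into luminosities. All numbers follow from the displayed formulas, without simulation.

## II. Leptoquark models

### A. The general sector

Consider $\mu^-\mu^+\to d_j\bar d_k$ with left-handed quarks and muon chirality $h=L,R$. Here $j,k=1,2,3$ label $d,s,b$, and SM masses are neglected. Define $x=-u/s$ for $h=L$ and $x=-t/s$ for $h=R$.

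Lorentz invariance and charge conservation allow four dimension-four couplings of a leptoquark mass eigenstate [14]. A Fierz transformation brings each exchange to the current–current form of (1.1).

| $h$ | Spin | Fermion bilinear | Channel | Sign after Fierz | Examples |
|---|---|---|---|---|---|
| $L$ | 0 | $\lambda_j\overline{(d_{Lj})^c}\mu_L$ | $u$ | $+$ | $S_3$ |
| $L$ | 1 | $\lambda_j\bar d_{Lj}\gamma^\nu\mu_L$ | $t$ | $-$ | $U_1,U_3$ |
| $R$ | 0 | $\lambda_j\bar d_{Lj}\mu_R$ | $t$ | $-$ | $R_2$ |
| $R$ | 1 | $\lambda_j\overline{(d_{Lj})^c}\gamma^\nu\mu_R$ | $u$ | $+$ | $V_2$ |

Each state $i$ supplies a positive semidefinite flavour matrix $G^i$. Up to complex conjugation, it equals $\lambda\lambda^\dagger/2$ for a scalar and $\lambda\lambda^\dagger$ for a vector. The coefficient of the current–current structure, multiplied by $s$, is the Hermitian matrix

$$
T^h(s,x)=a_h\mathbb 1+s\,c_h+\eta_h\sum_i\zeta_i\,G^i\,\frac{r_i}{1+r_i\xi_i},\qquad r_i=\frac{s}{M_i^2}.
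\tag{2.1}
$$

The sum runs over the states that couple to chirality $h$. The signs are $\eta_L=1$ and $\eta_R=-1$. Scalars have $(\zeta,\xi)=(1,x)$ and vectors have $(\zeta,\xi)=(-1,1-x)$. The constant $a_h$ is the SM term. The arbitrary Hermitian matrix $c_h$ represents dimension-six contact interactions from heavier physics.

At low energy the new physics coefficient is

$$
C^h=c_h+\eta_h\sum_i\zeta_i\frac{G^i}{M_i^2},\qquad |C^{L,R}_{23}|=N|C_9\mp C_{10}|.
\tag{2.2}
$$

Hence $|C^L_{23}|^2+|C^R_{23}|^2=2N^2\mathcal C^2$.

Since (2.1) is written for mass eigenstates, it includes leptoquark mixing. Couplings to electrons and taus do not enter it. Couplings to right-handed quarks give other helicity amplitudes, which do not interfere with it.

### B. The models $S_3$, $R_2$ and $U_1$

In the normalisation of [2], with a common mass within each multiplet:

- $S_3$ has $G=yy^\dagger$ for $h=L$. It also contributes $G/2$, rotated by the CKM matrix, to up-type quarks.
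- $R_2$ has $G=y_Ry_R^\dagger/2$ for $h=R$, and the same CKM-rotated matrix for up-type quarks. Its second coupling $y_L$ connects $\mu_L$ to $u_R$.
- $U_1$ has $G=\beta_L\beta_L^\dagger$ for $h=L$ and does not connect muons to up-type quarks.

Equation (2.2) then reproduces the matching formulas in [2].

## III. Dijet limits

### A. Analytic setup

Each amplitude $T_{jk}$ contributes

$$
\frac{d\sigma}{dx}=\frac{3x^2|T_{jk}|^2}{16\pi s}
$$

to the unpolarised cross section. I impose $|\cos\theta|\le0.94$, that is $0.03\le x\le0.97$, and define

$$
\langle F\rangle=\frac1{\mathcal A}\int_{0.03}^{0.97}3x^2F\,dx,\qquad \mathcal A=0.912646,\qquad \|F\|^2=\langle|F|^2\rangle .
$$

The variable $x$ has mean $m_S=0.72752$ and variance $v=0.035270$. The variable $1-x$ has mean $m_V=0.27248$ and the same variance.

Write each cross section as $\sigma=\sigma_0\Sigma$, with $\sigma_0=\mathcal A/(16\pi s)$. This is 785.5 fb at 3 TeV and 70.7 fb at 10 TeV. Let $q$ denote any of $u,d,s$, and let $\Sigma_{bq}$ include both charge assignments. Other helicities and flavours only add to the rates, so

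$$
\Sigma_{bq}\ge2\sum_h\|T^h_{23}\|^2,\qquad
\Sigma_{bb}\ge\sum_h\|T^h_{33}\|^2,\qquad
\Sigma_{qq}\ge\sum_h\|T^h_{22}\|^2 .
\tag{3.1}
$$

The SM amplitudes are $g^2T_3^\mu T_3^q+g'^2Y_\mu Y_q$. With $g^2=0.42$ and $g'^2=0.126$ they are:

| | $\mu_Lq_L$ | $\mu_Rq_L$ | $\mu_Lq_R$ | $\mu_Rq_R$ | Sum of squares |
|---|---|---|---|---|---|
| down-type | $0.0945$ | $-0.021$ | $0.021$ | $0.042$ | $0.01158$ |
| up-type | $-0.1155$ | $-0.021$ | $-0.042$ | $-0.084$ | $0.02260$ |

Thus $\Sigma_{bb}^{\rm SM}=0.01158$ and $\Sigma_{qq}^{\rm SM}=0.04575$.

Two checks fix the normalisation. At full acceptance the $u,d,s,c$ rate at 3 TeV is 58.8 fb, close to the 59.6 fb quoted in [2]. The contact limit $\Sigma_{bq}=4N^2s^2\mathcal C^2$ agrees with [3,6].

### B. Blind spots of single searches

**The total rate.** For one $U_1$, put $\gamma={\rm tr}\,G$ and $\phi=r/(1+r\xi)$. The untagged rate changes by

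$$
\Delta\Sigma=-2a_L\gamma\langle\phi\rangle+\gamma^2\langle\phi^2\rangle .
\tag{3.2}
$$

The Wilson coefficient fixes only $|\beta_s\beta_b|$, so $\gamma$ can be placed at the nonzero root of (3.2). For the first benchmark with $M=5$ TeV and $\sqrt s=3$ TeV, the root is at $|\beta_b|\simeq0.75$, $|\beta_s|\simeq0.05$. The counting experiment of [2] has no sensitivity there.

**The flavour-changing rate.** Take one scalar and one vector of equal mass in the $L$ channel, with $G^S_{23}=-G^V_{23}=\epsilon$. Then

$$
T_{23}=s\,c_{23}+\epsilon\,\frac{r(2+r)}{1+r+r^2x(1-x)} .
$$

The fraction lies between $f_-=4r/(2+r)$ and $f_+=r(2+r)/(1+r)$. Choosing $s\,c_{23}=-\epsilon(f_++f_-)/2$ gives, at every angle,

$$
\frac{|T_{23}|}{s|C_{23}|}\le\frac{f_+-f_-}{4r-f_+-f_-}=\frac r{4+3r}.
$$

For $M=\sqrt s=10$ TeV, the first benchmark needs only $|\epsilon|=0.27$. The $bs$ rate is then at least 49 times smaller than in the contact limit. Contact projections are therefore not lower bounds, even if no state can be produced on shell.

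### C. Limits from two energies

The second cancellation requires amplitudes that vary with momentum transfer. In the flavour-diagonal amplitudes this variation has the same sign for all leptoquarks, so the diagonal rates limit its size.

Let the two runs have $s_1=\rho s_2$ with $0<\rho\le1/4$, and choose a parameter $0<\kappa\le1/2$. In this subsection $r=s_2/M^2$. For each spin, with $m=\langle\xi\rangle$, define

$$
D(r)=-\Big\langle\frac{r(\xi-m)}{1+r\xi}\Big\rangle,\qquad
R(r)=r\Big\langle\frac{\rho r\xi}{1+\rho r\xi}-\kappa\frac{r\xi}{1+r\xi}\Big\rangle .
$$

Appendix A shows that $D>0$. It also gives an explicit constant $K$ such that $|R|\le KD$ for both spins and all $0<r\le r_0$.

**Theorem 1.** *Every sector of the form (2.1) with all $M_i\ge M_0=\sqrt{s_2/r_0}$ satisfies*

$$
\boxed{\;
\sqrt{\frac{\Sigma_{bq}(s_1)}2}\;\ge\;(1-\kappa)\sqrt2\,Ns_1\,\mathcal C-\rho\kappa\sqrt{\frac{\Sigma_{bq}(s_2)}2}-\rho K\sqrt v\,\big[\Sigma_{bb}(s_2)\,\Sigma_{qq}(s_2)\big]^{1/4}\;}
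\tag{3.3}
$$

*If lighter states are also present, (3.3) holds with $\mathcal C$ replaced by $\mathcal C-\mathcal C_{\rm light}$, where*

$$
\mathcal C_{\rm light}=\frac1{\sqrt2N}\sum_h\sum_{M_i<M_0}\frac{|G^i_{23}|}{M_i^2}.
$$

*Proof.* Fix $h$ and suppress it.

*Step 1: a sum rule.* Equations (2.1) and (2.2) give

$$
(1-\kappa)s_1C_{23}=\langle T_{23}(s_1)\rangle-\rho\kappa\langle T_{23}(s_2)\rangle+\rho\,\eta\sum_i\zeta_iG^i_{23}R_i .
\tag{3.4}
$$

The contact term gives $(1-\kappa)s_1c_{23}$ on both sides. For each leptoquark, the equality is the identity

$$
(1-\kappa)r=\Big\langle\frac r{1+\rho r\xi}\Big\rangle-\kappa\Big\langle\frac r{1+r\xi}\Big\rangle+R(r).
$$

*Step 2: positivity.* For both spins, $\zeta(x-m_S)=\xi-m$. The constant terms of (2.1) vanish when averaged against $x-m_S$. Therefore

$$
Y\equiv-\eta\,\big\langle(x-m_S)\,T(s_2)\big\rangle=\sum_iG^iD_i .
\tag{3.5}
$$

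Every term on the right is positive semidefinite, for scalars and vectors alike. The Cauchy–Schwarz inequality on the left gives $Y_{jj}\le\sqrt v\,\|T_{jj}(s_2)\|$.

*Step 3: the remainder.* Since $|G^i_{23}|\le(G^i_{22}G^i_{33})^{1/2}$,

$$
\sum_i|G^i_{23}R_i|\le K\sum_i\sqrt{G^i_{22}D_i}\sqrt{G^i_{33}D_i}\le K\sqrt{Y_{22}Y_{33}} .
\tag{3.6}
$$

Insert this in (3.4) and use $|\langle T\rangle|\le\|T\|$:

$$
(1-\kappa)s_1|C_{23}|\le\|T_{23}(s_1)\|+\rho\kappa\|T_{23}(s_2)\|+\rho K\sqrt{v\,\|T_{22}(s_2)\|\,\|T_{33}(s_2)\|}.
$$

*Step 4: the two chiralities.* Take the Euclidean norm over $h=L,R$ and apply the triangle inequality. The left side becomes $(1-\kappa)\sqrt2Ns_1\mathcal C$. For the last term, use

$$
\sum_h\|T^h_{22}\|\,\|T^h_{33}\|\le\sqrt{\Sigma_{qq}\Sigma_{bb}} .
$$

Together with (3.1), this proves (3.3).

*Step 5: light states.* These add non-negative terms to $Y_{jj}$, so (3.6) still holds for the sum over heavy states. For $z\ge0$ one has $0\le\rho z/(1+\rho z)\le z/(1+z)\le1$. This gives $-\kappa\le R/r\le1-\kappa$ for every $r$. A light state therefore adds at most $(1-\kappa)s_1|G^i_{23}|/M_i^2$ to the remainder in (3.4). Summing over light states gives the second statement. ∎

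The theorem needs neither beam polarisation, quark charge identification nor strange tagging. Its last statement shows that light states weaken the bound only to the extent that they themselves contribute to $b\to s\mu\mu$.

### D. Limits from the untagged rate

For the scalar models, one energy is enough. Let $\Delta\Sigma_{jj}$ be the change in the rate summed over all pairs of $u,d,s,c,b$ quarks.

**Theorem 2.** *Take any number of $S_3$ and $R_2$ multiplets, with masses at least $M_0$, arbitrary complex couplings, and no further contact terms. Then*

$$
\Delta\Sigma_{jj}\ge\frac{Ns}{1+m_Ss/M_0^2}\Big(0.225\,|C_9-C_{10}|+0.115\,|C_9+C_{10}|\Big).
\tag{3.7}
$$

*Proof.* Terms quadratic in the new amplitudes are non-negative and may be dropped. The $y_L$ coupling of $R_2$ gives a negative $\mu_Lu_R$ amplitude. The SM amplitude has the same sign, so this interference may be dropped too. The remaining interference is a sum over multiplets.

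For one multiplet, write $G=zz^\dagger$ and $|z_\perp|^2=|z_1|^2+|z_2|^2$. Let $z_t$ be the top component of the CKM-rotated vector. With $\delta=(1-|V_{tb}|^2)^{1/2}\le0.043$,

$$
(1-\delta^2)|z_3|^2-2\delta|z_3||z_\perp|\le|z_t|^2\le|z_3|^2+2\delta|z_3||z_\perp|+\delta^2|z_\perp|^2 .
$$

The interference term is $W\langle r/(1+rx)\rangle$. For $S_3$, the down-type part is constructive and the up-type part destructive:

$$
\begin{aligned}
W&=0.189|z|^2-0.1155\,(|z|^2-|z_t|^2)\\
&\ge0.0735|z_\perp|^2+0.1887|z_3|^2-0.00994|z_\perp||z_3|\;\ge\;0.225\,|z_2z_3| .
\end{aligned}
$$

For $R_2$, both parts are constructive:

$$
\begin{aligned}
W&=0.042\,(2|z|^2-|z_t|^2)\\
&\ge0.042\big(1.998|z_\perp|^2+|z_3|^2-0.086|z_\perp||z_3|\big)\;\ge\;0.115\,|z_2z_3| .
\end{aligned}
$$

Each last step uses the arithmetic–geometric mean inequality and $|z_\perp|\ge|z_2|$. Jensen's inequality gives $\langle r/(1+rx)\rangle\ge r/(1+m_Ss/M_0^2)$. Finally, $\sum_i|z^i_2z^i_3|/M_i^2\ge|C^h_{23}|$ for each chirality. ∎

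## IV. Future prospects

### A. Statistical setup

I use the flavour-tagging efficiencies of [7] and tree-level rates, with statistical errors only. New physics can change the mistag background as well as the signal. Appendix B therefore constructs event weights that subtract this background whatever the flavour-diagonal rates are.

An estimated $\Sigma$ has variance $B/(\sigma_0\mathscr L)$, where $\mathscr L$ is the integrated luminosity. For SM data,

$$
B_{bq}=0.00773,\qquad B_{bb}=0.0370,\qquad B_{qq}=0.0703,\qquad B_{jj}=0.1022 .
$$

In the Gaussian approximation, the median one-sided 95% limit excludes a signal $\sigma_{\rm sig}$ when

$$
\mathscr L\ge\frac{1.645^2\,B\,\sigma_0}{\sigma_{\rm sig}^2}.
\tag{4.1}
$$

### B. Reach for a general leptoquark sector

The first run is at 3 TeV. The second is at 10 TeV with 10 ab$^{-1}$ (staging I), or at 14 TeV with 20 ab$^{-1}$ (staging II), as in [5]. The second run has only to establish

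$$
\Sigma_{bq}<5\times10^{-4},\qquad\Sigma_{bb}<1.1\,\Sigma_{bb}^{\rm SM},\qquad\Sigma_{qq}<1.1\,\Sigma_{qq}^{\rm SM}.
\tag{4.2}
$$

In both stagings $\sigma_0\mathscr L\ge7.07\times10^5$. The three thresholds therefore lie at least 4.7, 5.0 and 14 standard deviations above the SM. SM data establish all three at 95% confidence with probability above 99.8%.

Under (4.2), $\sqrt{\Sigma_{bq}/2}<0.01582$ and $(\Sigma_{bb}\Sigma_{qq})^{1/4}<0.1592$. With the constants of Appendix A, Theorem 1 then gives at 3 TeV

$$
\sqrt{\frac{\Sigma_{bq}}2}\ge10^{-3}\times
\begin{cases}
9.02\,\mathcal C-2.20,&\text{staging I},\ M_0=10\ {\rm TeV},\\
8.94\,\mathcal C-2.78,&\text{staging II},\ M_0=7\ {\rm TeV}.
\end{cases}
\tag{4.3}
$$

The contact limit is $10.31\times10^{-3}\,\mathcal C$.

Every model in the class must violate one of the conditions (4.2) or satisfy (4.3). Reject the class when 95% upper limits rule out all four possibilities. This intersection–union test [15] wrongly rejects any given model with probability at most 5%, so no trials factor is needed.

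| Benchmark | Class | Minimum $\sigma_{bq}$ at 3 TeV | Fraction of contact rate | $\mathscr L$ at 3 TeV |
|---|---|---|---|---|
| $C_9=-C_{10}=-0.98$ | contact only | 0.321 fb | 100% | 0.16 ab$^{-1}$ |
| | any sector, I | 0.166 fb | 52% | **0.60 ab$^{-1}$** |
| | any sector, II | 0.145 fb | 45% | **0.79 ab$^{-1}$** |
| $C_9=-0.92$, $C_{10}=0$ | contact only | 0.141 fb | 100% | 0.83 ab$^{-1}$ |
| | any sector, I | 0.058 fb | 41% | **4.9 ab$^{-1}$** |
| | any sector, II | 0.046 fb | 33% | **7.6 ab$^{-1}$** |

The usual 1 ab$^{-1}$ target at 3 TeV suffices for all $\mathcal C\ge1.25$ in staging I. The second benchmark needs more than this target.

In staging I, either some leptoquark is lighter than the top collider energy or the dijet rates must deviate from the SM. In staging II, $M_0=\sqrt{s_2}/2$. Any state outside the mass hypothesis can then be pair-produced through its gauge couplings, a channel studied in [4].

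### C. Reach for $S_3$, $R_2$ and $U_1$ at 3 TeV

Theorem 2 and (4.1) give the following sufficient luminosities, for any number of scalar multiplets and any flavour structure.

| Wilson coefficients | $M_0=1.7$ TeV | $M_0=10$ TeV |
|---|---|---|
| $C_9=-C_{10}=-0.98$ | 0.37 ab$^{-1}$ | 39 fb$^{-1}$ |
| $C_9=C_{10}=-0.98$ | 1.4 ab$^{-1}$ | 150 fb$^{-1}$ |
| $C_9=-0.92$, $C_{10}=0$ | 0.73 ab$^{-1}$ | 78 fb$^{-1}$ |

For a single $U_1$, the $bs$ search of [3] removes the blind spot (3.2). Jensen's inequality gives $\|T_{23}\|\ge s|C_{23}|/(1+m_Vs/M^2)$. For the first benchmark, 0.74 ab$^{-1}$ then suffices for all couplings and all $M\ge2.3$ TeV.

These luminosities exceed the 1–6.5 fb$^{-1}$ quoted in [2]. They cover a much larger class of models, and I also do not reproduce the $U_1$ figure of [2]. With its equal couplings and its scale of 22.9 TeV, (3.2) reads $\Delta\Sigma=-4\langle e(a_L-e)\rangle$, where $0\le e\le0.0172$. At full acceptance this gives $|\Delta\sigma|\le4.6$ fb. Against a 59.6 fb background, a $2\sigma$ effect requires at least 11 fb$^{-1}$.

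## V. Summary and Conclusions

Earlier coverage results for the $b\to s\mu^+\mu^-$ anomalies apply to one leptoquark multiplet or to contact interactions. Theorem 1 extends coverage to every tree-level leptoquark sector above a stated mass, including sectors tuned to cancel. The high-energy run limits the momentum dependence of all leptoquark amplitudes together, and this forces a flavour-changing signal at 3 TeV. Theorem 2 covers arbitrary mixtures of $S_3$ and $R_2$ down to masses near the LHC limits. The gain over previous work is this guarantee of coverage; the sensitivity to a fixed contact interaction is not improved.

The results have three limitations.

- **Perturbative order.** The inequalities are exact for the amplitudes (2.1). Electroweak Sudakov corrections are sizeable at 10 TeV [7], and the Wilson coefficients run by up to about 10% [6]. Neither effect is included, so the luminosities are leading-order projections.
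- **Systematic errors.** The guaranteed signal is 1–4% of the $b+$light background for Theorem 1, and can be as small as 0.6% of the untagged rate for Theorem 2. Backgrounds must be controlled more accurately than this.
- **Scope.** A loop-induced $C_9$ and a finite-mass $Z'$ are not covered. With a top energy of 10 TeV, mixed sectors in which states below 10 TeV carry much of the anomaly are not covered by (4.3). Direct production is needed for those.

## Appendix A: The constant $K$

Fix the spin and define

$$
J(r)=\Big\langle\frac{(\xi-m)^2}{1+r\xi}\Big\rangle,\qquad
H(r)=\Big\langle\frac\xi{1+r\xi}\Big\rangle,\qquad
n=\frac{\langle\xi(\xi-m)^2\rangle}v .
$$

The moments $\langle x^2\rangle=0.564557$ and $\langle x^3\rangle=0.456350$ give $n_S=0.5660$ and $n_V=0.4340$. The identity

$$
\frac1{1+r\xi}=\frac1{1+rm}-\frac{r(\xi-m)}{(1+rm)(1+r\xi)}
$$

gives the first relation below. Writing $H=m(1-rH)-D/r$ then gives the second:

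$$
D=\frac{r^2J}{1+rm}>0,\qquad H=\frac m{1+rm}-\frac{rJ}{(1+rm)^2}.
\tag{A.1}
$$

Since $R=r^2[\rho H(\rho r)-\kappa H(r)]$,

$$
\frac RD=\frac{\rho(1+rm)H(\rho r)-\kappa m}{J(r)}+\frac{\kappa r}{1+rm}.
\tag{A.2}
$$

Three bounds control this expression:

- Jensen's inequality with weight $(\xi-m)^2/v$ gives $1/J\le(1+rn)/v$.
- Equation (A.1) gives $H(\rho r)\le m/(1+\rho rm)$.
- Since $\xi\le1$, $H(\rho r)\ge m/(1+\rho r)$.

Write $[w]_+=\max(w,0)$. The first two bounds imply

$$
\frac RD\le Q(r)\equiv\frac mv(1+rn)\left[\frac{\rho(1+rm)}{1+\rho rm}-\kappa\right]_++\frac{\kappa r}{1+rm},
$$

and $Q$ increases with $r$.

For the lower bound, put $d=\kappa-\rho$ and $p=\rho(m-\rho)/(1+\rho r_0)$. Here $p>0$ because $\rho\le1/4<m$. For $r\le r_0$ one has $\rho(1+rm)/(1+\rho r)\ge\rho+pr$. The first and third bounds then imply

$$
\frac RD\ge-\frac mv(1+rn)\,[d-pr]_+\ge-P,\qquad
P=\frac mv\times
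\begin{cases}
[d]_+,&dn\le p,\\[2pt]
\dfrac{(dn+p)^2}{4pn},&dn>p .
\end{cases}
$$

The constant $P$ is obtained by maximising the quadratic over $r\ge0$. Any $K$ at least as large as $Q(r_0)$ and $P$ for both spins is therefore admissible.

| Staging | $\rho$ | $r_0$ | $\kappa$ | $Q_S$ | $P_S$ | $Q_V$ | $P_V$ | $K$ |
|---|---|---|---|---|---|---|---|---|
| I | $9/100$ | 1 | 0.125 | 0.748 | 0.722 | 0.098 | 0.270 | 0.75 |
| II | $9/196$ | 4 | 0.132 | 1.911 | 1.947 | 0.253 | 1.08 | 1.95 |

## Appendix B: Event weights

The two jets are tagged independently as bottom (B), charm (C), light (J) or top (T), with the probabilities of [7]:

| True flavour | B | C | J | T |
|---|---|---|---|---|
| $b$ | 0.80 | 0.10 | 0.06 | 0.04 |
| $c$ | 0.10 | 0.50 | 0.36 | 0.04 |
| $q$ | 0.01 | 0.02 | 0.93 | 0.04 |
| $t$ | 0.30 | 0 | 0 | 0.60 |

**Flavour-changing rate.** Give BJ events weight 1. Choose the weights of BB, CC, JJ and TT events so that the mean weight vanishes for true $bb$, $cc$, $qq$ and $tt$ events. All other events have weight zero. The solution is

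$$
(\omega_{\rm BB},\omega_{\rm CC},\omega_{\rm JJ},\omega_{\rm TT})=(-0.1457,\,-0.2713,\,-0.0214,\,0.0364).
$$

The mean weight is 0.742 for $bq$ events. For the remaining neutral pairs $cq$, $tc$ and $tq$, it is 0.087, 0.105 and 0.279. These are all positive. The summed weight divided by $0.742\,\sigma_0\mathscr L$ therefore has expectation at least $\Sigma_{bq}$ in every model, and gives a valid upper limit.

The mean squared weights for $bb$, $cc$, $qq$ and $tt$ are 0.1103, 0.0907, 0.0190 and 0.0024. Multiplying by the SM rates, summing, and dividing by $0.742^2$ gives $B_{bq}$. In data, the variance is estimated from the sum of squared weights.

**Other rates.** Use the product of two single-jet weights, listed in the order (B, C, J, T):

$$
\begin{aligned}
u_b&=(1.309,\,-0.223,\,0.019,\,-0.655),\\
u_q&=(0.017,\,-0.789,\,1.092,\,-0.009),\\
u_j&=(1,\,1,\,1,\,-\tfrac12)/0.94 .
\end{aligned}
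$$

These have mean one on $b$ jets, light jets and all non-top jets respectively, and mean zero otherwise. The estimators are therefore unbiased in every model. Their variance coefficients are $B=\sum_f\Sigma^{\rm SM}_{ff}\,\big(E[u^2|f]\big)^2$, which gives the values in Section IV A.
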